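\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\DD}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\mathrm d}

\begin{document}

\title{A short proof of ergodicity and large deviations for a reaction-diffusion equation driven by subordinate Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
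\maketitle

\begin{abstract}
Wang and Xu proved that the Allen--Cahn equation on the circle, forced by a subordinate Brownian motion, is strong Feller and irreducible, has a unique invariant measure, and satisfies a Donsker--Varadhan large deviation principle in the $\tau$-topology, uniformly over all initial laws. We derive these results from an energy inequality for the difference of two solutions and from conditioning on a single jump of the noise. Wu's recurrence criterion remains the final step. The proof needs no gradient estimate, truncation, moment bound, path-space support theorem or control problem, and it applies to every subordinator with infinite L\'evy measure.
\end{abstract}

\noindent{\bf Keywords}: Stochastic reaction-diffusion equation; Subordinate Brownian motion; Strong Feller property; Large deviation principle (LDP); Occupation measure.

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: 60F10, 60H15, 60J76.

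\section{Introduction}

We study the long time behaviour of the equation
\begin{equation}\label{e:SPDE}
\dif X-\partial_\xi^2X\,\dif t=(X-X^3)\,\dif t+Q_\beta\,\dif L_t
\end{equation}
on $\T=\R/\Z$, where $L$ is a cylindrical Brownian motion run with an $\alpha/2$-stable clock. For $\alpha\in(1,2)$, Wang and Xu \cite{WX} showed that the solution is strong Feller, irreducible and uniquely ergodic. They then obtained an LDP of Donsker--Varadhan type \cite{DV} for its occupation measure, by verifying Wu's hyper-exponential recurrence criterion \cite{Wu}. That criterion had been applied to other SPDEs in \cite{Gou,WXX2}.

The proof in \cite{WX} has three separate parts. For the strong Feller property, the nonlinearity is cut off, a gradient estimate from \cite{DXZ,Zh} is applied, the cut-off is removed, and the result is transferred from $H^1$ to $L^2$ as in \cite{Xu}. Irreducibility rests on a support theorem for the paths of the stochastic convolution and on a control result from \cite{WXX}. Recurrence comes from fractional moments of Sobolev norms of the solution. A later general theorem of Wang, Yang, Zhai and Zhang \cite{WYZZ} removes the need for support and control arguments in the second part. We know of no later simplification of the other two parts.

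Here all three parts follow from two observations.
\begin{itemize}
\item The noise cancels in the difference of two solutions. This difference is nonincreasing in norm, is bounded at positive times independently of the initial data, and is smoothed by the heat semigroup (Lemma \ref{l:diff}). Recurrence from all starting points thereby reduces to the finiteness of one random variable.
\item At the first time the clock jumps by more than $\eta$, the solution receives a conditionally Gaussian kick (Lemma \ref{l:jump}). The kick can reach any open set, which gives irreducibility. It also absorbs the smoothed difference of two nearby solutions, by the Cameron--Martin theorem. Such a kick occurs before a given time with probability close to one when $\eta$ is small, and this gives the strong Feller property.
\end{itemize}

Each ingredient has a history. The contraction bound in Lemma \ref{l:diff}(a) is a standard consequence of strong monotonicity; see Gess, Liu and R\"ockner \cite[Lemma 2.5]{GLR}. Splitting off large jumps is the classical interlacing construction \cite{Ap}. F.-Y.~Wang and J.~Wang \cite{WW} obtained the strong Feller property of \emph{linear} equations in Banach spaces by shifting a jump with quasi-invariant law. Our use of the \emph{first} large jump lets this idea work for \eqref{e:SPDE}, because nothing has to be known about the nonlinear evolution after that jump. Section \ref{s:irr} is the idea of \cite{WYZZ} in a case where one jump suffices. The geometric iteration in Section \ref{s:LDP} is that of \cite{WXX2,WX}, with a pathwise bound in place of their moment bounds.

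Apart from textbook facts, the only result we quote is Wu's criterion, which plays the same role as in \cite{WX}. Section \ref{s:model} describes the model and states the theorems. Sections \ref{s:SF}, \ref{s:irr} and \ref{s:LDP} treat the strong Feller property, irreducibility and the LDP, in this order.

\section{The model and the results}\label{s:model}

Let $\HH$ be the space of real functions in $L^2(\T)$ with mean zero, with norm $\|\cdot\|$, and let $\Pi:L^2(\T)\to\HH$ be the orthogonal projection. The operator $A=-\partial_\xi^2$ on $\HH$ has a real orthonormal basis of eigenfunctions $e_k$, $k\in\Z_*=\Z\setminus\{0\}$, with eigenvalues $\lambda_k=4\pi^2k^2$. For $\theta\ge0$ put $\|u\|_\theta=\|A^{\theta/2}u\|\in[0,\infty]$. The space $\VV=\{u\in\HH:\|u\|_1<\infty\}$, with norm $\|\cdot\|_\VV=\|\cdot\|_1$, is compactly embedded in $\HH$. We write $\DD$ for spaces of c\`adl\`ag paths, $\mathcal B_b(\HH)$ for the bounded Borel functions on $\HH$, and $\M_1(\HH)$ for the probability measures on $\HH$.

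Let $W$ be a cylindrical Brownian motion on $\HH$. Let $S$ be an independent $\alpha/2$-stable subordinator with $\alpha\in(0,2)$; its L\'evy measure is $m(\dif\sigma)=c_\alpha\sigma^{-1-\alpha/2}\dif\sigma$. Set $L_t=W_{S_t}$. Equation \eqref{e:SPDE} is understood as the following equation in $\HH$:
\begin{equation}\label{e:X}
\dif X_t+AX_t\,\dif t=N(X_t)\,\dif t+Q_\beta\,\dif L_t,\qquad X_0=x,
\end{equation}
where
\begin{itemize}
\item[(i)] $N(u)=\Pi(u-u^3)$; the projection, which is needed for \eqref{e:X} to be an equation in $\HH$, is left implicit in \cite{WX};
\item[(ii)] $Q_\beta e_k=\beta_ke_k$, and there are $\delta>0$ and $\frac32<\theta'\le\theta<2$ with
\[
\delta\lambda_k^{-\theta/2}\le|\beta_k|\le\delta^{-1}\lambda_k^{-\theta'/2},\qquad k\in\Z_*.
\]
\end{itemize}
The upper bound gives $\sum_k\lambda_k\beta_k^2<\infty$. Hence $B=Q_\beta W$ is a Brownian motion in $\VV$, and $Q_\beta L_t=B_{S_t}$ is a L\'evy process with paths in $\DD([0,\infty);\VV)$.

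\begin{definition}
A mild solution of \eqref{e:X} is an adapted process $X^x$ with paths in $\DD([0,\infty);\HH)\cap L^2_{\rm loc}([0,\infty);\VV)$ such that, almost surely, for all $t\ge0$,
\begin{equation}\label{e:mild}
X^x_t=e^{-tA}x+\int_0^te^{-(t-s)A}N(X^x_s)\,\dif s+\int_0^te^{-(t-s)A}Q_\beta\,\dif L_s .
\end{equation}
\end{definition}

We check in Section \ref{ss:path} that there is exactly one mild solution, that it is a Markov process, and that it is the process studied in \cite{WX}. Write $P_tf(x)=\E f(X_t^x)$, and let $\PP_\nu$ and $\PP_x$ be the laws of the process with initial distribution $\nu$ and $\delta_x$. For $\alpha\in(1,2)$, the next two statements are the two main theorems of \cite{WX}.

\begin{theorem}\label{t:erg}
Let $\alpha\in(0,2)$. For each $t>0$, $P_t$ is strong Feller and irreducible on $\HH$. Moreover, $X$ has exactly one invariant probability measure.
\end{theorem}

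\begin{proof}
The first sentence is proved in Theorems \ref{t:SF} and \ref{t:irr}. Let $f$ be bounded and $1$-Lipschitz. Lemma \ref{l:diff}(a) gives $|P_tf(x)-P_tf(0)|\le\sqrt{2/t}$ for all $x$, so
\begin{equation}\label{e:BL}
\Big|\int P_tf\,\dif\mu-P_tf(0)\Big|\le\sqrt{2/t}\qquad\text{for all }\mu\in\M_1(\HH).
\end{equation}
Taking $\mu=P_s(0,\cdot)$ shows that $P_t(0,\cdot)$ is Cauchy, as $t\to\infty$, for the bounded Lipschitz metric. This metric is complete and metrizes weak convergence \cite[Chapter 11]{Du}. The limit $\pi$ is invariant by the Feller property, and \eqref{e:BL} forces every invariant $\mu$ to equal $\pi$.
\end{proof}

The occupation measure is $\mathcal L_T=\frac1T\int_0^T\delta_{X_s}\,\dif s$. The $\tau$-topology on $\M_1(\HH)$ is the weakest one in which $\mu\mapsto\int f\,\dif\mu$ is continuous for every $f\in\mathcal B_b(\HH)$.

\begin{theorem}\label{t:LDP}
Let $\alpha\in(0,2)$, and let $J$ be the Donsker--Varadhan entropy \eqref{e:J}. Then $\mathcal L_T$ obeys the LDP in $(\M_1(\HH),\tau)$ with speed $T$ and rate function $J$, uniformly over all initial laws. That is:
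\begin{itemize}
\item[(a1)] $\{J\le a\}$ is $\tau$-compact for every $a\ge0$;
\item[(a2)] for every $\tau$-open set $G$,
\[
\liminf_{T\to\infty}\frac1T\log\inf_{\nu\in\M_1(\HH)}\PP_\nu(\mathcal L_T\in G)\ge-\inf_GJ;
\]
\item[(a3)] for every $\tau$-closed set $F$,
\[
\limsup_{T\to\infty}\frac1T\log\sup_{\nu\in\M_1(\HH)}\PP_\nu(\mathcal L_T\in F)\le-\inf_FJ.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The proofs use stability of $S$ only through $m((0,\infty))=\infty$, and the upper bound in (ii) only through $\sum_k\lambda_k\beta_k^2<\infty$. Both theorems therefore hold for every subordinator with infinite L\'evy measure, however heavy its tail.
\end{remark}

\section{Strong Feller property}\label{s:SF}

\subsection{Pathwise estimates}\label{ss:path}

We use three elementary inequalities, valid for $u\in\VV$ and $t>0$:
\begin{equation}\label{e:elem}
2\pi\|u\|\le\|u\|_\VV,\qquad \|u\|_{L^\infty}\le\|u\|_\VV,\qquad \|A^{\theta/2}e^{-tA}\|_{\HH\to\HH}\le t^{-\theta/2}.
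\end{equation}
Fix a deterministic path $w\in\DD([0,\infty);\VV)$ with $w(0)=0$. By a \emph{solution driven by $w$} we mean a function $u\in\DD([0,\infty);\HH)\cap L^2_{\rm loc}([0,\infty);\VV)$ with
\begin{equation}\label{e:path}
u(t)=x+\int_0^t\big(N(u(s))-Au(s)\big)\,\dif s+w(t)\qquad\text{in }\VV^*,\quad t\ge0.
\end{equation}
By \eqref{e:elem} we have $\|u^3\|_{\VV^*}\le\|u^3\|_{L^1}\le\|u\|^2\|u\|_\VV$, and so
\begin{equation}\label{e:dual}
\|N(u)-Au\|_{\VV^*}\le(2+\|u\|^2)\|u\|_\VV .
\end{equation}
Thus $u-w$ lies in $L^2_{\rm loc}(\VV)$ and its derivative lies in $L^2_{\rm loc}(\VV^*)$. Any function $v$ with these two properties is continuous in $\HH$ and satisfies $\frac{\dif}{\dif t}\|v\|^2=2\langle v',v\rangle$ \cite[Chapter III, Lemma 1.2]{Te}.

\begin{lemma}\label{l:diff}
Let $u^x,u^y$ be solutions driven by the same $w$ and starting from $x,y\in\HH$. Put $D=u^x-u^y$. For every $t>0$:
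\begin{itemize}
\item[(a)] $\displaystyle\|D(t)\|^2+\int_t^\infty\|D(s)\|_\VV^2\,\dif s\le2\|D(t)\|^2$ and $\displaystyle\|D(t)\|^2\le\min\Big\{\|x-y\|^2,\frac2t\Big\}$;
\item[(b)] $\displaystyle\int_0^t\|D(s)\|_\theta\,\dif s\le C_{t,\theta}\Big(1+\|x-y\|^2+\int_0^t\|u^y(s)\|_\VV^2\,\dif s\Big)\|x-y\|$.
\end{itemize}
\end{lemma}

\begin{proof}
The path $w$ cancels, and $D'+AD=g$, where
\[
g=\Pi\big[(1-q)D\big],\qquad q=(u^x)^2+u^xu^y+(u^y)^2=3\big(u^y+\tfrac12D\big)^2+\tfrac14D^2 .
\]
In particular, $\frac14D^2\le q\le6(u^y)^2+2D^2$ pointwise.

(a) Test the equation with $D$. Since $2\|D\|^2\le\|D\|_\VV^2$ and $\|D\|\le\|D\|_{L^4}$, we get
\begin{equation}\label{e:energy}
\frac{\dif}{\dif t}\|D\|^2+\|D\|_\VV^2+\frac12\|D\|^4\le0 .
\end{equation}
So $\|D\|$ is nonincreasing, and $\int_t^\infty\|D\|_\VV^2\,\dif s\le\|D(t)\|^2$ for all $t\ge0$. As long as $D\ne0$ we also have $\frac{\dif}{\dif t}\|D\|^{-2}\ge\frac12$, whence $\|D(t)\|^2\le2/t$.

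(b) By \eqref{e:elem} and (a), $\|g\|\le(1+6\|u^y\|_\VV^2+2\|D\|_\VV^2)\|x-y\|$. By \eqref{e:energy}, $\int_0^t\|D\|_\VV^2\,\dif s\le\|x-y\|^2$. Now take the norm $\|\cdot\|_\theta$ in Duhamel's formula
\[
D(s)=e^{-sA}(x-y)+\int_0^se^{-(s-r)A}g(r)\,\dif r
\]
and integrate in $s$. This gives
\[
\int_0^t\|D(s)\|_\theta\,\dif s\le\Big(\int_0^ts^{-\theta/2}\,\dif s\Big)\Big(\|x-y\|+\int_0^t\|g(r)\|\,\dif r\Big),
\]
and the first factor is finite because $\theta<2$.
\end{proof}

For completeness we include the usual Galerkin construction of solutions.

\begin{lemma}\label{l:exist}
For every $x\in\HH$ and every $w$ as above, \eqref{e:path} has exactly one solution. The value $u(t)$ is a Borel function of $(t,x,w)$ and depends on $w$ only through $w|_{[0,t]}$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{l:diff}(a). Let $\Pi_n$ project onto the modes $|k|\le n$. On $[0,T]$, solve the ordinary differential equation $v_n'=\Pi_n(N(u_n)-Au_n)$, $v_n(0)=\Pi_nx$, where $u_n=v_n+w$. The polynomial $(a-b)(a-a^3)$ is bounded above for $a\in\R$ and $b$ in a bounded set. Hence
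\[
\frac12\frac{\dif}{\dif t}\|v_n\|^2=-\langle v_n,v_n+w\rangle_\VV+\int_\T(u_n-w)(u_n-u_n^3)\,\dif\xi\le-\frac12\|v_n\|_\VV^2+C,
\]
where $C$ depends only on $\sup_{[0,T]}\|w\|_\VV$. So $v_n$ is bounded in $L^\infty(\HH)\cap L^2(\VV)$, and $v_n'$ is bounded in $L^2(\VV^*)$ by \eqref{e:dual}. By the Aubin--Lions lemma \cite[Chapter III, Theorem 2.1]{Te}, a subsequence of $u_n$ converges in $L^2([0,T]\times\T)$. It is bounded in $L^4([0,T]\times\T)$, because $\|u\|_{L^4}^4\le\|u\|_\VV^2\|u\|^2$, so it also converges in $L^3$. We may therefore pass to the limit in each Fourier coefficient of the integrated equation, and we obtain a solution $u$. By uniqueness, the whole sequence $u_n(t)$ converges to $u(t)$ coefficientwise for each $t$. This gives the last assertion.
\end{proof}

When $w=Q_\beta L$, variation of constants in each Fourier coefficient shows that \eqref{e:path} and \eqref{e:mild} are equivalent. So there is a unique mild solution, and Lemma \ref{l:diff} applies to it path by path. By uniqueness, after any time $s$ the solution is the one started from $X_s$ and driven by $w(s+\cdot)-w(s)$. Since $w$ is a L\'evy process, $X$ is a Markov process.

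The solution in \cite{WX} has paths in $\DD([0,\infty);\HH)\cap\DD((0,\infty);\VV)$. It coincides with ours: apply Lemma \ref{l:diff}(a) to the two solutions from time $\e$ on, and let $\e\downarrow0$.

\subsection{The first large jump}

Fix $\eta>0$ with $\kappa:=m((\eta,\infty))>0$. Write $S=S'+S''$, where $S''$ is the sum of the jumps larger than $\eta$. Let $B',B''$ be independent copies of $B$, independent of $S$, and put
\[
w'_t=B'_{S'_t},\qquad w''_t=B''_{S''_t}.
\]
Given $S$, the processes $B_S$ and $w'+w''$ have independent centred Gaussian increments with the same covariances. They thus have the same law, and we may assume that $X$ is driven by $w=w'+w''$.

The process $w''$ is compound Poisson with rate $\kappa$ and is independent of $w'$. Its first jump $\zeta$ has the law of $\sqrt\sigma B_1$, where $\sigma>\eta$ is a jump of $S''$, independent of $B_1$. Let $Y^x$ be the solution driven by $w'$ and started from $x$, and define
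\[
\Gamma f(z)=\E f(z+\zeta).
\]

\begin{lemma}\label{l:jump}
Let $f\in\mathcal B_b(\HH)$, $t>0$ and $x,z,z'\in\HH$. Then
\begin{gather}
P_tf(x)=e^{-\kappa t}\,\E f(Y_t^x)+\int_0^t\kappa e^{-\kappa s}\,\E\big[(\Gamma P_{t-s}f)(Y_s^x)\big]\,\dif s,\label{e:first}\\
|\Gamma f(z)-\Gamma f(z')|\le\|f\|_\infty\min\big\{2,\ \delta^{-1}\eta^{-1/2}\|z-z'\|_\theta\big\}.\label{e:CM}
\end{gather}
If $f\ge0$ and $f>0$ on some nonempty open set, then $\Gamma f>0$ everywhere.
\end{lemma}

\begin{proof}
The first jump time $T_1$ of $w''$ is exponential with rate $\kappa$, and $w'$, $T_1$, $\zeta$ are independent. On $[0,T_1)$ we have $X^x=Y^x$. Since $X^x-w$ and $Y^x-w'$ are continuous, it follows that $X^x_{T_1}=Y^x_{T_1}+\zeta$. By the strong Markov property of the L\'evy process $(w',w'')$, the increments of $w$ after $T_1$ form a copy of $w$ that is independent of $(T_1,X^x_{T_1})$. Conditioning on $T_1$ now gives \eqref{e:first}.

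For the other two claims, condition on $\sigma$. Then $\zeta$ is centred Gaussian in $\HH$ with covariance $\sigma Q_\beta^2$. This covariance is injective, so the law of $\zeta$ has full support \cite[Theorem 3.6.1]{Bo}. That proves the last claim.

For \eqref{e:CM} we may assume that $h=z-z'$ has $\|h\|_\theta<\infty$. By (ii),
\[
a:=\sigma^{-1/2}\|Q_\beta^{-1}h\|\le\delta^{-1}\eta^{-1/2}\|h\|_\theta .
\]
By the Cameron--Martin theorem \cite[Section 2.4]{Bo}, the law of $\zeta+h$ has density $e^{a\gamma-a^2/2}$ with respect to that of $\zeta$, where $\gamma$ is a standard normal variable. With $\varphi$ the standard normal density,
\[
\E\big|e^{a\gamma-a^2/2}-1\big|=\int_\R|\varphi(s-a)-\varphi(s)|\,\dif s\le a\int_\R|\varphi'(s)|\,\dif s\le a .
\]
Averaging over $\sigma$ gives \eqref{e:CM}.
\end{proof}

\subsection{Strong Feller property}

\begin{theorem}\label{t:SF}
For every $t>0$ and $f\in\mathcal B_b(\HH)$, the function $P_tf$ is continuous on $\HH$.
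\end{theorem}

\begin{proof}
Let $\|f\|_\infty\le1$ and fix $y\in\HH$. Use \eqref{e:first} at $x$ and at $y$, and apply \eqref{e:CM} to $P_{t-s}f$. This gives
\[
|P_tf(x)-P_tf(y)|\le2e^{-\kappa t}+\kappa\,\E\min\Big\{2t,\ \delta^{-1}\eta^{-1/2}\int_0^t\|Y_s^x-Y_s^y\|_\theta\,\dif s\Big\}.
\]
By Lemma \ref{l:diff}(b), the integral tends to $0$ almost surely as $x\to y$. By bounded convergence,
\[
\limsup_{x\to y}|P_tf(x)-P_tf(y)|\le2e^{-\kappa t}.
\]
The left side does not depend on $\eta$, while $\kappa\uparrow m((0,\infty))=\infty$ as $\eta\downarrow0$. So the left side is zero.
\end{proof}

\section{Irreducibility}\label{s:irr}

\begin{theorem}\label{t:irr}
For every $t>0$, $x\in\HH$ and nonempty open set $U\subset\HH$, we have $P_t1_U(x)>0$.
\end{theorem}

\begin{proof}
Suppose that $U$ contains the open ball with centre $a$ and radius $2\e$. The paths of $X^a$ are right continuous, so there is $r_0\in(0,t)$ such that
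\[
\PP(\|X_r^a-a\|<\e)>0\qquad\text{for all }r<r_0 .
\]
By Lemma \ref{l:diff}(a), $\|X_r^z-X_r^a\|\le\|z-a\|$. Hence $P_r1_U(z)>0$ whenever $r<r_0$ and $\|z-a\|<\e$. By the last claim of Lemma \ref{l:jump}, $\Gamma P_r1_U>0$ everywhere for these $r$. Thus, in \eqref{e:first} with $f=1_U$, the integrand is positive for all $s\in(t-r_0,t)$.
\end{proof}

\section{LDP for the occupation measure}\label{s:LDP}

\subsection{The hyper-exponential recurrence criterion}

Consider a c\`adl\`ag Markov process $(X_t,\PP_x)$ on a Polish space $E$. For a stationary law $\QQ$ on $\DD([0,\infty);E)$, let $\bar\QQ$ be its stationary extension to $\DD(\R;E)$. Let $\bar\QQ_\omega$ be the conditional law under $\bar\QQ$ given the past $\omega|_{(-\infty,0]}$. The level-3 and level-2 entropies of Donsker and Varadhan are
\begin{equation}\label{e:J}
\begin{aligned}
H(\QQ)&=\int h_{[0,1]}\big(\bar\QQ_\omega;\PP_{\omega(0)}\big)\,\bar\QQ(\dif\omega),\\
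J(\mu)&=\inf\big\{H(\QQ):\ \QQ\text{ stationary},\ \QQ(X_0\in\cdot)=\mu\big\},
\end{aligned}
\end{equation}
where $h_{[0,1]}$ denotes relative entropy on $\sigma(X_s:0\le s\le1)$. For $K\subset E$, put
\[
\tau_K=\inf\{t\ge0:X_t\in K\},\qquad\tau_K^{(1)}=\inf\{t\ge1:X_t\in K\}.
\]
We quote Wu's theorem in the form in which it is used in \cite{Gou,WXX2,WX}.

\begin{theorem}[{\cite[Theorem 2.1]{Wu}}]\label{t:Wu}
Suppose that $P_t$ is strong Feller and irreducible on $E$ for every $t>0$, and let $\mathcal A\subset\M_1(E)$. Suppose that for every $\lambda>0$ there is a compact set $K\subset E$ with
\begin{equation}\label{e:rec}
\sup_{\nu\in\mathcal A}\E_\nu e^{\lambda\tau_K}<\infty,\qquad\sup_{x\in K}\E_xe^{\lambda\tau_K^{(1)}}<\infty .
\end{equation}
Then (a1)--(a3) hold on $(\M_1(E),\tau)$, with $J$ given by \eqref{e:J} and with $\nu$ ranging over $\mathcal A$.
\end{theorem}

\subsection{The proof of Theorem \ref{t:LDP}}

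By Theorems \ref{t:SF}, \ref{t:irr} and \ref{t:Wu}, it remains to verify \eqref{e:rec} for $\mathcal A=\M_1(\HH)$. The random variable
\[
R=\int_1^2\|X_s^0\|_\VV^2\,\dif s
\]
is almost surely finite. Lemma \ref{l:diff}(a) gives $\int_1^2\|X_s^x-X_s^0\|_\VV^2\,\dif s\le\|X_1^x-X_1^0\|^2\le2$. Therefore
\begin{equation}\label{e:unif}
\int_1^2\|X_s^x\|_\VV^2\,\dif s\le2R+4\qquad\text{for every }x\in\HH .
\end{equation}
Given $\lambda>0$, choose $M$ so large that $p:=\PP(2R+4\ge M^2)\le\frac12e^{-2\lambda}$. The set $K=\{z:\|z\|_\VV\le M\}$ is compact in $\HH$. On the event $\{\tau_K^{(1)}>2n\}$ we have
\[
\int_{2j+1}^{2j+2}\|X_s\|_\VV^2\,\dif s\ge M^2,\qquad j=0,\dots,n-1 .
\]
By \eqref{e:unif} and the Markov property at time $2j$, the $j$th of these events has conditional probability at most $p$, given the path up to time $2j$. Hence $\PP_\nu(\tau_K^{(1)}>2n)\le p^n$ for every $\nu$, and
\[
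\sup_{\nu\in\M_1(\HH)}\E_\nu e^{\lambda\tau_K^{(1)}}\le\sum_{n\ge0}e^{2\lambda(n+1)}p^n\le2e^{2\lambda}.
\]
Since $\tau_K\le\tau_K^{(1)}$, both bounds in \eqref{e:rec} follow. \qed

\end{document}
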